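\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bO}{\overline{\Omega}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Gradient blow-up under Neumann conditions]{Gradient blow-up and a sharp growth condition for viscous Hamilton--Jacobi equations with Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
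We determine when the Neumann problem for $\partial_t u=\Delta u+H(\nabla u)$ is globally solvable without structural assumptions on $H$. It is solvable for every smooth Hamiltonian if and only if the domain is convex, and the same characterization holds for the discounted and ergodic problems. In any non-convex domain, all Hamiltonians with $|\nabla H(p)|\le\omega(|p|)$ give global solutions if and only if $\int^\infty\omega^{-1/2}=\infty$, so the critical growth of $H$ is cubic. Above this threshold the gradient can blow up in arbitrarily short time from arbitrarily small data. The proof rests on a barrier with a vertical front, which the curvature of the boundary keeps sharp. We also show that in a spherical shell the ergodic problem can fail at every superlinear power growth, and we give an application to BSDEs driven by reflected Brownian motion.
\end{abstract}

\maketitle

\section{Introduction}

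\subsection{The Neumann problem}
Let $\Omega\subset\R^d$ be a smooth bounded domain with outward unit normal $n$. We consider the viscous Hamilton--Jacobi equation
\begin{equation}\label{P}
\begin{cases}
\partial_t u=\Delta u+H(\nabla u)+f &\text{in }(0,T)\times\Omega,\\
\partial_n u=0 &\text{on }(0,T)\times\partial\Omega,\\
u(0,\cdot)=u_0 &\text{in }\Omega,
\end{cases}
\end{equation}
where $f=f(x)$ and the Hamiltonian $H:\R^d\to\R$ is smooth but otherwise arbitrary. We also consider the discounted problem, in which $\rho>0$ is given,
\begin{equation}\label{D}
\rho u=\Delta u+H(\nabla u)+f\ \text{ in }\Omega,\qquad \partial_nu=0\ \text{ on }\partial\Omega,
\end{equation}
and the ergodic problem, in which $\lambda\in\R$ is one of the unknowns,
\begin{equation}\label{E}
\lambda=\Delta u+H(\nabla u)+f\ \text{ in }\Omega,\qquad \partial_nu=0\ \text{ on }\partial\Omega.
\end{equation}
These equations describe stochastic control problems and zero-sum games for a diffusion reflected at $\partial\Omega$. In each case solvability comes down to a bound on $\nabla u$. On the torus such a bound holds for every $H$, since in the differentiated equation $H$ contributes only a drift. The question we address is whether a Neumann boundary can destroy this bound, and if so, for which domains and which growth of $H$.

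\subsection{Related literature}

\subsubsection{Gradient estimates}
If $\Omega$ is convex, then $\partial_nu=0$ implies $\partial_n|\nabla u|^2\le0$, and Bernstein's method applies as it does on the torus. This is classical, see Lions \cite{Lions80,Lions85}, and it is the setting of \cite{BD} and \cite{CGL}. Outside the convex case there are two kinds of results. The first kind uses the structure of $H$. Dominguez-de-Tena and Souplet \cite{DS} prove global existence and exponential convergence in general smooth domains for $H(p)=|p|^m$, $m>1$, $f=0$, and for a class of further nonlinearities. Cirant, Goffi and Leonori \cite{CGL} explain how coercivity absorbs the errors created by a non-convex boundary. The second kind limits the growth of $H$ and uses the method of Ishii and Lions \cite{IL}, which was adapted to Neumann conditions by Barles and Da Lio \cite{BDL06}; see also \cite{Patrizi}. These works leave open whether any such assumption is really needed.

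\subsubsection{Gradient blow-up}
Under Dirichlet conditions, quadratic growth is critical, and $H(p)=|p|^m$ with $m>2$ produces gradient blow-up on the boundary \cite{Souplet,QS}. By \cite{DS}, this Hamiltonian produces no singularity under Neumann conditions. Interior gradient blow-up is known for one-dimensional equations whose coefficients depend on $u$, see Giga \cite{Giga} and Angenent and Fila \cite{AF}. We know of no earlier example of blow-up for \eqref{P}.

\subsubsection{Ergodic problems and BSDEs}
Ergodic problems with Neumann conditions are treated analytically in \cite{BDL05}. They are treated through ergodic backward stochastic differential equations (BSDEs) in \cite{Richou}, where the driver is Lipschitz and the main results are for convex domains. For BSDEs driven by a Brownian motion without reflection, Lipschitz terminal data give a bounded $Z$ even if the driver $H(z)$ grows arbitrarily fast \cite{CN}.

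\subsection{Our results}

\subsubsection{The main results}
We show that the three problems above are solvable for every $H$ exactly when $\Omega$ is convex (Theorem \ref{thm:convex}). The sufficiency of convexity is essentially known, and our contribution is its necessity. We then find the exact growth condition which replaces convexity (Theorem \ref{thm:growth}). In every non-convex domain, in every dimension $d\ge2$, the bound $|\nabla H(p)|\le\omega(|p|)$ rules out blow-up if and only if
\begin{equation}\label{KO}
\int_1^\infty\frac{dq}{\sqrt{\omega(q)}}=\infty .
\end{equation}

\subsubsection{Discussion of the growth condition}
The counterexamples are simple. After a rotation of $\Omega$, they are the equations
\[
\partial_tu+a(|\nabla u|)\,\partial_{x_d}u=\Delta u ,
\]
in which the solution is transported in a fixed direction at a speed that depends on its slope. Here are some special cases, valid in any non-convex domain.
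\begin{itemize}
\item For $a(q)=(1+q^2)^{k/2}$, blow-up occurs for some data if and only if $k>2$.
\item For $a(q)=(1+q^2)\log^s(e+q^2)$, blow-up occurs for some data if and only if $s>2$.
\item The polynomial Hamiltonian $-p_d|p|^4$ produces blow-up, and no polynomial of degree at most three does.
\end{itemize}
These Hamiltonians are neither convex nor concave. This cannot be avoided, as Proposition \ref{prop:convexH} shows.

\subsubsection{Strategy of the proof}
Along a curved boundary, the Neumann condition forces $\nabla u$ to turn with the tangent plane. An anisotropic Hamiltonian therefore behaves there as if it depended on $x$. Near a concave point this dependence steepens the solution. We exploit it by building a subsolution supported in a cone with vertex at that point, with infinite slope on the surface of the cone. A supersolution is built in the opposite cone. The two fronts reach the common vertex at the same time and force a jump there. The use of singular sub- and supersolutions to force blow-up goes back to the one-dimensional work \cite{AF}. What is new here is the geometric mechanism, and a cone which works whatever the other principal curvatures are.

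The positive results use the doubling of variables of \cite{IL,BDL06,Patrizi}. Our only addition is a modulus which reaches the exact condition \eqref{KO}.

\subsubsection{Applications}
Condition \eqref{KO} gives bounds on finite time intervals. In Section \ref{sec:app} we show that these bounds need not be uniform in time. In a spherical shell, the ergodic problem can be unsolvable for a Hamiltonian of growth $|p|^m$, for any $m>1$. We also show that the bound on $Z$ mentioned above can fail when the Brownian motion is reflected in a non-convex domain.

\subsection{Organization of the paper}
Section \ref{sec:main} contains the precise statements. Section \ref{sec:blowup} proves blow-up, starting with a formal computation in sub-section \ref{subsec:formal}. Section \ref{sec:estimates} proves the a-priori estimates and completes the proofs of the main theorems. Section \ref{sec:app} contains the applications. The Appendix records the linear theory we use, together with a lemma relating \eqref{D} to \eqref{E}.

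\subsection{Notation and conventions}
We write $\|\cdot\|$ for the supremum norm on $\bO$, $\osc u=\max u-\min u$, and $\langle p\rangle=(1+|p|^2)^{1/2}$. Principal curvatures are oriented so that those of a convex domain are non-negative. We fix an exponent $\ell>d$ and set
\[
\sX=\{u\in W^{2,\ell}(\Omega):\partial_nu=0\}\subset C^1(\bO).
\]
The letter $\beta$ denotes a function in $C^\infty(\bO)$ with $\beta\ge0$ and $\partial_n\beta=-1$. Such functions are obtained by truncating the distance to $\partial\Omega$, and $\|\beta\|$ can be made as small as we like.

\section{The main results}\label{sec:main}

The following assumption is in force throughout.

\begin{assumption}
The set $\Omega\subset\R^d$, $d\ge2$, is open, bounded and connected, with $C^\infty$ boundary, and $H\in C^\infty(\R^d)$. In \eqref{P} we take $u_0,f\in C^\infty(\bO)$ with $\partial_nu_0=0$. In \eqref{D} and \eqref{E} we take $f\in C(\bO)$.
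\end{assumption}

Problem \eqref{P} has a unique maximal solution $u\in C^{1,2}([0,T^*)\times\bO)$, and $T^*<\infty$ only if $\nabla u$ is unbounded. A solution of \eqref{D} or \eqref{E} is a function $u\in\sX$ which satisfies the equation almost everywhere. It is smooth if $f$ is smooth. These standard facts are recalled in the Appendix.

We begin with the blow-up result.

\begin{thm}\label{thm:blowup}
Suppose that $\partial\Omega$ has a negative principal curvature at $x_0$. Let $a:[0,\infty)\to[0,\infty)$ be non-decreasing, with $a(1)>0$, with $p\mapsto a(|p|)$ smooth, and with $\int_1^\infty a^{-1/2}<\infty$. Set
\[
H(p)=a(|p|)\;n(x_0)\cdot p .
\]
\begin{enumerate}[(i)]
\item For every $\eps>0$ there is $u_0$ with $\|u_0\|\le\eps$ such that the solution of \eqref{P} with $f=0$ has $T^*\le\eps$.
\item For every sufficiently large $\rho$ there is $f\in C^\infty(\bO)$ such that \eqref{D} has no solution.
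\item For every $\rho>0$ there is $f\in C(\bO)$ such that \eqref{D} has no solution. There is also $f\in C(\bO)$ such that \eqref{E} has no solution.
\end{enumerate}
\end{thm}

A connected smooth domain whose principal curvatures are all non-negative is convex (see \cite[Section 2.1]{Hormander}). So Theorem \ref{thm:blowup} applies to every non-convex domain, and it leads to the following characterization.

\begin{thm}\label{thm:convex}
The following are equivalent.
\begin{enumerate}[(a)]
\item $\Omega$ is convex.
\item For all $H$, $u_0$ and $f$, the solution of \eqref{P} is global.
\item For all $H$, $\rho$ and $f$, problem \eqref{D} has a solution.
\item For all $H$ and $f$, problem \eqref{E} has a solution.
\end{enumerate}
\end{thm}

Given a continuous non-decreasing function $\omega:[0,\infty)\to[1,\infty)$, let $\sH_\omega$ be the set of smooth $H$ such that $|\nabla H(p)|\le\omega(|p|)$ for all $p$.

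\begin{thm}\label{thm:growth}
\leavevmode
\begin{enumerate}[(a)]
\item If \eqref{KO} holds and $H\in\sH_\omega$, then in any $\Omega$ all solutions of \eqref{P} are global, and \eqref{D} has a solution for all $\rho$ and $f$.
\item If \eqref{KO} fails and $\Omega$ is not convex, then some $H\in\sH_\omega$ has properties (i)--(iii) of Theorem \ref{thm:blowup}.
\end{enumerate}
\end{thm}

\begin{remark}
Theorem \ref{thm:growth} is a statement about the whole class $\sH_\omega$. An individual Hamiltonian may violate \eqref{KO} and still give global solutions, as $|p|^m$ does. The next proposition gives a large family of such Hamiltonians. It overlaps with \cite{DS}, and we include its short proof to show which hypotheses a counterexample must violate.
\end{remark}

\begin{prop}\label{prop:convexH}
If $H$ is convex or concave, then in any $\Omega$ all solutions of \eqref{P} are global.
\end{prop}

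\section{Blow-up at a concave boundary point}\label{sec:blowup}

In this section $H$ is as in Theorem \ref{thm:blowup}. We choose coordinates $x=(x',x_d)$, with $x'=(x_1,x'')$, in which $x_0=0$ and $n(x_0)=-e_d$. When $d=2$ the variable $x''$ is absent. Near the origin we have $\Omega=\{x_d>\gamma(x')\}$, and after a rotation in $x'$,
\begin{equation}\label{normalform}
\gamma(x')=\frac12\sum_{i<d}\kappa_ix_i^2+O(|x'|^3),\qquad \kappa_1=\min_i\kappa_i=:-\kappa<0 .
\end{equation}
In these coordinates $H(p)=-p_d\,a(|p|)$.

\subsection{Formal derivation of the threshold}\label{subsec:formal}
This sub-section is heuristic and is not used later. Let $d=2$. On $\partial\Omega$ the Neumann condition reads $\partial_2u=\gamma'(x_1)\partial_1u\approx-\kappa x_1\partial_1u$. So we expect the trace $v$ of $u$ to behave like a solution of
\[
\partial_tv=v''+\kappa x_1v'\,a(|v'|).
\]
The first-order term transports $v$ towards $x_1=0$ from both sides. A stationary solution with infinite slope at the origin satisfies
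\[
\frac{\kappa}{2}x_1^2=\int_{v'}^\infty\frac{dq}{q\,a(q)} .
\]
For power-like $a$ this says that $v'=q$ at distance about $a(q)^{-1/2}$ from the origin. Hence $v$ is bounded precisely when $\int^\infty a^{-1/2}<\infty$. A bounded profile with infinite slope cannot be touched at its front by a smooth function, so it can serve as a barrier.

\subsection{Construction of the barrier}
The first lemma replaces $a^{-1/2}$ by a more regular function.

\begin{lem}\label{lem:R}
Let $\sigma:[1,\infty)\to(0,\infty)$ be non-increasing and integrable. There is a smooth decreasing bijection $R:(0,\infty)\to(0,\infty)$ such that
\[
\int_0^\infty R<\infty,\qquad \tfrac12R(q)\le-qR'(q)\le\tfrac32R(q),\qquad R\ge\sigma\ \text{ on }[2,\infty).
\]
\end{lem}

\begin{proof}
Let $k(t)=t^{-1/2}(1+t)^{-1}$ and
\[
R(q)=10\int_1^\infty\sigma(s)\,k(q/s)\,\frac{ds}{s}.
\]
The integral converges because $k(q/s)/s\le q^{-1/2}$ for $s\ge1$. It is smooth in $q$ because $t^jk^{(j)}(t)=O(k(t))$ for every $j$. The bounds on $R'$ follow from $-tk'/k=\frac12+\frac{t}{1+t}$, and they imply that $R$ is a decreasing bijection. By Fubini's theorem, $\int_0^\infty R=10\pi\int_1^\infty\sigma$. For $q\ge2$, integrating only over $[q/2,q]$ gives $R(q)\ge10\,k(2)\log2\cdot\sigma(q)\ge\sigma(q)$.
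\end{proof}

Next we construct the cone. Let $y=x_d-\gamma(x')$, so that $\bO=\{y\ge0\}$ near the origin. For a constant $K>0$ and for $x_1>0$, define
\[
\eta=x_1+Kx_1^2-\frac{|x''|^2+y^2}{x_1},\qquad \xi=e^{-\kappa x_d}\,\eta .
\]
For $0<r\le1/K$, let $S$ be the set of points in the coordinate neighborhood with $0<x_1\le r$, $y\ge0$ and $\eta\ge0$. On $S$ we have
\begin{equation}\label{cone}
|x''|^2+y^2\le2x_1^2 .
\end{equation}
Thus for small $r$ the set $\overline S=S\cup\{0\}$ is a compact subset of $\bO$. We put $\xi(0)=0$.

\begin{lem}\label{lem:cone}
There are constants $K$ and $C$ such that, for all small $r$, the following hold on $S$.
\begin{enumerate}
\item $0\le\xi\le4x_1$, $\ \frac14\le|\nabla\xi|\le C$, and $|\Delta\xi|\le C/x_1$.
\item If $x_1$ increases while $x''$ and $y$ stay fixed, then $\eta$ increases, and $\xi$ increases at rate at least $\frac12$.
\item $-\partial_d\xi\ge\kappa\xi$.
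\item $\partial_n\xi<0$ on $S\cap\partial\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
We start with (4), which determines $K$. Where $y=0$, the normal $n$ is a positive multiple of $(\nabla\gamma,-1)$, and $\partial_d\eta=0$. Writing $\nabla'$ for the gradient in $x'$, we have there
\[
\nabla'\eta=\Big(1+2Kx_1+\frac{|x''|^2}{x_1^2},\,-\frac{2x''}{x_1}\Big),\qquad
e^{\kappa x_d}\,(\nabla\gamma,-1)\cdot\nabla\xi=\nabla\gamma\cdot\nabla'\eta+\kappa\eta .
\]
By \eqref{cone} and $Kr\le1$ we have $|\nabla'\eta|\le8$. Also $\partial_i\gamma=\kappa_ix_i+O(x_1^2)$ and $\kappa_i\ge-\kappa$. So, with $C_0$ depending only on $\gamma$,
\begin{align*}
\nabla\gamma\cdot\nabla'\eta
&\le-\kappa\Big(x_1+2Kx_1^2+\frac{|x''|^2}{x_1}\Big)+2\kappa\frac{|x''|^2}{x_1}+C_0x_1^2\\
&=-\kappa\eta+(C_0-\kappa K)x_1^2 .
\end{align*}
Any $K>C_0/\kappa$ gives (4), and we fix such a $K$.

For (3), note that $\partial_d\xi=-\kappa\xi-2e^{-\kappa x_d}y/x_1$ and that $y\ge0$.

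The motion in (2) has velocity $V=e_1+\partial_1\gamma\,e_d$, and
\[
V\cdot\nabla\eta=1+2Kx_1+\frac{|x''|^2+y^2}{x_1^2}\ge1,\qquad
V\cdot\nabla\xi=e^{-\kappa x_d}\big(V\cdot\nabla\eta-\kappa\eta\,\partial_1\gamma\big).
\]
For small $r$ we have $\frac34\le e^{-\kappa x_d}\le2$, $|\kappa\eta\,\partial_1\gamma|\le\frac13$ and $|V|\le2$ on $S$. This gives (2) and the bound $|\nabla\xi|\ge\frac14$. Since $\eta\le2x_1$, it also gives $\xi\le4x_1$. Finally, \eqref{cone} shows that the first derivatives of $\eta$ are bounded on $S$, and that its second derivatives are $O(1/x_1)$. This proves the rest of (1).
\end{proof}

We now combine the two constructions.

\begin{lem}[the barrier]\label{lem:barrier}
There is an increasing concave function $\psi\in C([0,\infty))\cap C^\infty((0,\infty))$, with $\psi(0)=0$ and $\psi'(0+)=\infty$, which has the following property for all small $r$. Let $s\ge0$, and let $w\in C^2(\bO)$ satisfy $\partial_nw=0$. Suppose that $\psi(\xi-s)-w$ attains its maximum over $\overline S\cap\{\xi\ge s\}$ at a point $z$ with $z_1<r$. Then $\xi(z)>s$, and
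\begin{equation}\label{touch}
\Delta w(z)+H(\nabla w(z))\ge\psi'(\xi(z)-s).
\end{equation}
\end{lem}

\begin{proof}
\textit{Step 1 (the profile).} Let $R$ be given by Lemma \ref{lem:R} with $\sigma=a^{-1/2}$. For a constant $B>0$ to be chosen, define $\phi:(0,\infty)\to(0,\infty)$ by
\[
\tau=B\,R\big(\phi(\tau)/4\big).
\]
Then $\phi$ is smooth and decreasing, and $\phi(0+)=\infty$. It is integrable, because $\int_0^\infty\phi=\int_0^\infty BR(q/4)\,dq$. We set $\psi(\tau)=\int_0^\tau\phi$. The inequalities $-qR'\ge R/2$ and $R^2a\ge1$ give
\begin{equation}\label{phi}
-\phi'(\tau)\le\frac{2\phi(\tau)}{\tau},\qquad\text{and}\qquad a\big(\phi(\tau)/4\big)\ge\frac{B^2}{\tau^2}\ \text{ whenever }\phi(\tau)\ge8 .
\end{equation}

\textit{Step 2 (the differential inequality).} On $S\cap\{\xi>s\}$ let $W=\psi(\xi-s)$ and $\tau=\xi-s$, so that $0<\tau\le\xi\le4x_1$. By Lemma \ref{lem:cone}(1) and \eqref{phi},
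\[
\Delta W=\phi'(\tau)|\nabla\xi|^2+\phi(\tau)\Delta\xi\ge-C_1\frac{\phi(\tau)}{\tau},
\]
where $C_1$ depends on neither $B$ nor $r$. Choose $B$ with $\kappa B^2=C_1+1$. Then take $r$ so small that $4r\le1$ and $\phi(4r)\ge8$. By Lemma \ref{lem:cone}(1), (3) and \eqref{phi},
\[
H(\nabla W)=-\phi(\tau)\,\partial_d\xi\;a\big(\phi(\tau)|\nabla\xi|\big)\ge\kappa\tau\phi(\tau)\,a\big(\phi(\tau)/4\big)\ge(C_1+1)\frac{\phi(\tau)}{\tau}.
\]
Adding these inequalities and using $\tau\le1$, we obtain
\begin{equation}\label{sub}
\Delta W+H(\nabla W)\ge\psi'(\xi-s).
\end{equation}

\textit{Step 3 (the location of the maximum).} Suppose that $\xi(z)=s$. Starting from $z$, increase $x_1$ by a small amount $h$ with $x''$ and $y$ fixed. By Lemma \ref{lem:cone}(2), the new point lies in $S$ and has $\xi\ge s+h/2$. This remains true if $z=0$, since then $\eta=h+Kh^2$ at the new point. So $\psi(\xi-s)$ increases by at least $\psi(h/2)$, while $w$ changes by $O(h)$. As $\psi(h/2)/h\to\infty$, this contradicts maximality.

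Hence $\xi(z)>s$, and $z$ is a local maximum point of $W-w$ relative to $\bO$. It cannot lie on $\partial\Omega$, because $\partial_n(W-w)=\psi'\partial_n\xi<0$ there. So $\nabla w(z)=\nabla W(z)$ and $\Delta w(z)\ge\Delta W(z)$, and \eqref{touch} follows from \eqref{sub}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:blowup}}

\begin{proof}
\textit{Step 1 (symmetry and choice of data).} The reflection $x_1\mapsto-x_1$ preserves $H$ and the form \eqref{normalform}. So Lemma \ref{lem:barrier} also provides a barrier on the side $x_1<0$. Moreover $H$ is odd, so the equations are invariant under $(u,f)\mapsto(-u,-f)$. Each lower bound we prove for $x_1>0$ therefore has a matching upper bound for $x_1<0$. We choose the constants $r$, $\Lambda$, $T$ and $\delta$ below so that they work for both sides.

We will use the following fact. Any two disjoint compact subsets of $\bO$ can be separated by a smooth function $\bO\to[-1,1]$ which equals $1$ on the first, equals $-1$ on the second, and has zero normal derivative. To construct it, take a smooth function with these values on neighborhoods of the two sets. Then replace it, in a thin collar of $\partial\Omega$, by its composition with the projection onto $\partial\Omega$, and interpolate with a cutoff.

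Fix $J>0$, and take $r$ so small that Lemma \ref{lem:barrier} applies and $\psi(4r)\le J/2$. Let $v\in C^\infty(\bO)$ satisfy
\[
|v|\le J,\qquad\partial_nv=0,\qquad v=J\ \text{ on }\{x_1\ge r\},\qquad v=-J\ \text{ on }\{x_1\le r/2\},
\]
and fix $\Lambda>\|\Delta v+H(\nabla v)\|$. For $0<\delta\le r/2$, let $g_\delta\in C^\infty(\bO)$ satisfy
\[
|g_\delta|\le J,\qquad\partial_ng_\delta=0,\qquad g_\delta=\pm J\ \text{ on }\{\pm x_1\ge\delta\}.
\]
Then $v\le g_\delta$, and $\Lambda$ does not depend on $\delta$.

\medskip
\textit{Step 2 (proof of (i)).} Take $J=\eps$, $T=\min\{\eps,J/(4\Lambda)\}$, $\delta=\min\{T/8,r/2\}$ and $u_0=g_\delta$. Suppose that $T^*>T$. The function $v-\Lambda t$ is a subsolution of \eqref{P}, so
\begin{equation}\label{lateral}
u\ge3J/4\quad\text{on }[0,T]\times\{x\in\bO:x_1\ge r\}.
\end{equation}
Let $s(t)=(T-t)/2$ and fix $T'<T$. On the compact set
\[
Q=\{(t,x)\in[0,T']\times\overline S:\ \xi(x)\ge s(t)\}
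\]
define $\underline u(t,x)=J/4+\psi(\xi(x)-s(t))$. Note that $J/4\le\underline u\le3J/4$. We claim that $\underline u\le u$ on $Q$.

If not, $\underline u-u$ has a positive maximum at some $(t,z)\in Q$. By \eqref{lateral} we have $z_1<r$. Also $t>0$, because $\xi(z)\ge s(0)$ would give $z_1\ge T/8\ge\delta$ and hence $u_0(z)=J$. Lemma \ref{lem:barrier}, applied to $w=u(t,\cdot)$, shows that $\xi(z)>s(t)$ and
\[
\partial_tu(t,z)\ge\psi'(\xi(z)-s(t))>0 .
\]
Since $\xi(z)>s(t)$, the point $(t',z)$ lies in $Q$ for $t'$ slightly smaller than $t$. Maximality then gives
\[
\partial_tu(t,z)\le\partial_t\underline u(t,z)=\tfrac12\psi'(\xi(z)-s(t)),
\]
which is a contradiction. This proves the claim.

Letting $T'\uparrow T$, we get $u(T,x)\ge J/4$ at all $x\in S$ with $\xi(x)>0$. Such points accumulate at the origin, so $u(T,0)\ge J/4$. By symmetry $u(T,0)\le-J/4$. This is impossible, so $T^*\le T\le\eps$.

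\medskip
\textit{Step 3 (proof of (ii)).} Take $J=1$ and any $\rho\ge4\Lambda$. Choose $\delta$ so small that $\psi'(4\delta)>2\rho$, and set $f=\rho g_\delta$. Suppose that \eqref{D} has a solution $u$, which is then smooth. By comparison, $|u|\le1$ and $u\ge v-\Lambda/\rho$. In particular $u\ge3/4$ where $x_1\ge r$.

Suppose that $1/4+\psi(\xi)-u$ has a positive maximum over $\overline S$, at a point $z$. Then $u(z)<3/4$, so $z_1<r$. Lemma \ref{lem:barrier} with $s=0$ gives
\[
\rho\big(u(z)-g_\delta(z)\big)\ge\psi'(\xi(z))>0 .
\]
If $z_1\ge\delta$, then $g_\delta(z)=1$ and the left side is negative. If $z_1<\delta$, then the left side is at most $2\rho$, while $\psi'(\xi(z))\ge\psi'(4\delta)>2\rho$. Both cases are impossible. Hence $u(0)\ge1/4$. By symmetry $u(0)\le-1/4$, which is a contradiction.

\medskip
\textit{Step 4 (proof of (iii)).} This follows from (ii) and Lemma \ref{lem:transfer} in the Appendix.
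\end{proof}

\section{A-priori estimates and existence}\label{sec:estimates}

\subsection{Two-point estimates}
In this sub-section $u\in C^2(\bO)$ satisfies $\partial_nu=0$, and we write
\[
g=\Delta u+H(\nabla u).
\]
Given $x\ne y$, let $e^1=(x-y)/|x-y|$ and complete it to an orthonormal basis $e^1,\dots,e^d$. Define vectors in $\R^{2d}$ by $\zeta^1=(e^1,-e^1)$ and $\zeta^i=(e^i,e^i)$ for $i\ge2$. Then
\begin{equation}\label{trace}
\sum_{i=1}^d\partial^2_{\zeta^i}\big[u(x)-u(y)\big]=\Delta u(x)-\Delta u(y).
\end{equation}
Moreover $|x-y|$ is locally affine in each direction $\zeta^i$, with slope $2$ if $i=1$ and slope $0$ otherwise.

The first estimate is a standard modulus of continuity argument, as in \cite{IL,AC}.

\begin{lem}\label{lem:convexest}
If $\Omega$ is convex, then $\|\nabla u\|\le\frac14\diam(\Omega)\osc g$.
\end{lem}

\begin{proof}
Let $D=\diam\Omega$ and $B>\frac14\osc g$, and set $\Psi(r)=BDr-Br^2/2$. Suppose that $u(x)-u(y)-\Psi(|x-y|)$ is positive somewhere. For small $\eps>0$, the function
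\[
u(x)-u(y)-\Psi(|x-y|)+\eps\beta(x)+\eps\beta(y)
\]
then attains its maximum at a pair $x\ne y$. If $x\in\partial\Omega$, its outward normal derivative in $x$ equals $-\Psi'\,n(x)\cdot e^1-\eps$. This is negative by convexity, which is impossible at a maximum. So $x\in\Omega$, and likewise $y\in\Omega$.

Now $\nabla u(x)$ and $\nabla u(y)$ both equal $\Psi'e^1+O(\eps)$, and \eqref{trace} gives $\Delta u(x)-\Delta u(y)\le-4B+O(\eps)$. Hence $-\osc g\le-4B+O(\eps)$, which is false for small $\eps$. We conclude that $u(x)-u(y)\le BD|x-y|$ for all $x,y$, and we let $B\downarrow\frac14\osc g$.
\end{proof}

In a general domain the two gradients no longer agree, and their difference is what brings in $\omega$.

\begin{lem}\label{lem:KOest}
Suppose that \eqref{KO} holds and $H\in\sH_\omega$. If $\osc u\le M$ and $\osc g\le F$, then $\|\nabla u\|\le L$, where $L$ depends only on $\Omega$, $\omega$, $M$ and $F$.
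\end{lem}

\begin{proof}
\textit{Step 1 (the test function).} By the exterior ball condition, there is $K\ge1$ such that $n(x)\cdot(x-y)\ge-(K-1)|x-y|^2$ for all $x\in\partial\Omega$ and $y\in\bO$. As in \cite{BDL06,Patrizi}, we weight the distance and set
\[
E=e^{-K(\beta(x)+\beta(y))},\qquad\Phi(x,y)=E\,|x-y| .
\]
We have $c_0\le E\le1$ for some $c_0>0$. For $x\ne y$,
\[
\nabla_x\Phi=Ee^1-K\Phi\nabla\beta(x),\qquad\nabla_y\Phi=-Ee^1-K\Phi\nabla\beta(y).
\]
It follows that $n(x)\cdot\nabla_x\Phi\ge\Phi>0$ when $x\in\partial\Omega$, and similarly for $y$. It also follows that, for constants $C$ and $r_0$ depending only on $\Omega$,
\begin{equation}\label{Phi}
|\nabla_x\Phi|,\ |\nabla_y\Phi|,\ |\partial^2_{\zeta^i}\Phi|\le C,\qquad
|\nabla_x\Phi+\nabla_y\Phi|\le C\Phi,\qquad
\partial_{\zeta^1}\Phi\ge c_0\ \text{ if }\Phi\le r_0 .
\end{equation}

\textit{Step 2 (reduction to an ODE).} Let $r_1\le r_0$, and let $\Psi\in C^2([0,r_1])$ be concave, with $\Psi(0)=0$, $\Psi'\ge1$ and $\Psi(r_1)\ge M$. Suppose that $u(x)-u(y)-\Psi(\Phi(x,y))$ has a positive maximum over $\{\Phi\le r_1\}$. At the maximum point we have $0<\Phi<r_1$. By Step 1, neither $x$ nor $y$ lies on $\partial\Omega$. Hence $\nabla u(x)=\Psi'\nabla_x\Phi$ and $\nabla u(y)=-\Psi'\nabla_y\Phi$. From \eqref{trace} and \eqref{Phi} we get
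\[
\Delta u(x)-\Delta u(y)\le c_0^2\Psi''+dC\Psi',\qquad
H(\nabla u(x))-H(\nabla u(y))\le C\Phi\Psi'\,\omega(C\Psi').
\]
The sum of the left sides is $g(x)-g(y)\ge-F\ge-F\Psi'$. So there is $A\ge1$, depending only on $\Omega$ and $F$, such that
\begin{equation}\label{ODE}
-\Psi''(r)\le A\Psi'(r)\big(1+r\,\omega(A\Psi'(r))\big)\qquad\text{at }r=\Phi(x,y).
\end{equation}
It is therefore enough to find such a $\Psi$ for which \eqref{ODE} fails at every $r$. We will then have $u(x)-u(y)\le\Psi'(0)|x-y|$ whenever $|x-y|\le r_1$.

\textit{Step 3 (solving the ODE).} Let $q_0=e^{2Ar_0}$ and $L>2q_0$. For $0<q\le L$ set
\[
r_L(q)=\Big(\frac2A\int_q^L\frac{ds}{s\,\omega(As)}\Big)^{1/2}.
\]
Let $\chi:[0,\infty)\to(0,L]$ be the inverse function of $r_L$. Then $\chi(0)=L$ and $-\chi'=Ar\chi\,\omega(A\chi)$. Define
\[
r_1=\min\{r_0,r_L(q_0)\},\qquad\Psi(r)=\int_0^re^{-2As}\chi(s)\,ds .
\]
On $[0,r_1]$ we have $1\le\Psi'\le\chi$, and
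\[
-\Psi''=2A\Psi'+Ar\Psi'\,\omega(A\chi)>A\Psi'\big(1+r\,\omega(A\Psi')\big).
\]
It remains to arrange that $\Psi(r_1)\ge M$. For $q_0\le q\le L/2$, integrating only over $[q,2q]$ gives $r_L(q)^2\ge1/(A\,\omega(2Aq))$. Since also $r_L(q)\le r_L(q_0)$ and $\omega\ge1$, we find
\[
q_0\Psi(r_1)\ge\int_0^{r_1}\chi=\int_0^L\min\{r_L(q),r_1\}\,dq\ge\min\{A^{-1/2},r_0\}\int_{q_0}^{L/2}\frac{dq}{\sqrt{\omega(2Aq)}} .
\]
By \eqref{KO}, the right side tends to infinity with $L$. So $\Psi(r_1)\ge M$ for large $L$, and $\|\nabla u\|\le\Psi'(0)=L$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:convex} and \ref{thm:growth}}

\begin{proof}
\textit{Step 1 (the parabolic problem).} Suppose that $\Omega$ is convex, or that $H\in\sH_\omega$ and \eqref{KO} holds. Let $F_0=\|\Delta u_0+H(\nabla u_0)+f\|$. Comparison with $u_0\pm F_0t$ gives $\|u(t)-u_0\|\le F_0t$. Comparing $u(\cdot+h)$ with $u\pm F_0h$ then gives $\|\partial_tu\|\le F_0$. So $\osc u(t)$ and $\osc(\Delta u+H(\nabla u))(t)$ are bounded on bounded time intervals. By Lemma \ref{lem:convexest} or Lemma \ref{lem:KOest}, so is $\nabla u$. Hence $T^*=\infty$.

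\medskip
\textit{Step 2 (the stationary problems).} Under the same hypotheses, let $f$ be smooth and $\tau\in[0,1]$, and let $u$ solve \eqref{D} with source $\tau f$. By comparison,
\[
\|\rho u-H(0)\|\le\|f\|,\qquad\osc\big(\Delta u+H(\nabla u)\big)=\osc(\rho u-\tau f)\le4\|f\| .
\]
The same lemmas bound $\nabla u$, and the equation then bounds $u$ in $\sX$. These bounds depend on $f$ only through $\|f\|$. Since $\sX$ embeds compactly in $C^1(\bO)$, the set of $\tau$ for which a solution exists is closed. It is open by Lemma \ref{lem:homeo}, and it contains $0$. So \eqref{D} is solvable for smooth $f$. For continuous $f$ we approximate uniformly and use the same bounds. Together with Step 1, this proves Theorem \ref{thm:growth}(a).

If $\Omega$ is convex, the bound on $\nabla u$ does not depend on $\rho$. Let $u_\rho$ solve \eqref{D}, and let $\bar u_\rho$ be its average. Then $(u_\rho-\bar u_\rho,\rho\bar u_\rho)$ is bounded in $\sX\times\R$, and any weak limit point as $\rho\to0$ solves \eqref{E}. Thus (a) implies (b), (c) and (d) in Theorem \ref{thm:convex}. The converse implications follow from Theorem \ref{thm:blowup} with $a(q)=q^4$.

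\medskip
\textit{Step 3 (sharpness).} Suppose that \eqref{KO} fails. Let $R$ be given by Lemma \ref{lem:R} with $\sigma=\omega^{-1/2}$, and set
\[
a(q)=c\,R\big(\sqrt{4+q^2}\big)^{-2},\qquad c>0 .
\]
This function is positive and non-decreasing, $a(|p|)$ is smooth, and $a^{-1/2}\le c^{-1/2}R$ is integrable. So Theorem \ref{thm:blowup} applies to $H(p)=a(|p|)\,n(x_0)\cdot p$, where $x_0$ is a point with a negative principal curvature.

It remains to check that $H\in\sH_\omega$. The bound $-qR'\le\frac32R$ gives $qa'\le3a$, and so $|\nabla H(p)|\le4a(|p|)$. For $q\ge2$ it also gives
\[
R\big(\sqrt{4+q^2}\big)\ge R(2q)\ge2^{-3/2}R(q)\ge2^{-3/2}\omega(q)^{-1/2},
\]
so that $a(q)\le8c\,\omega(q)$. For $q\le2$ we have $a(q)\le cR(\sqrt8)^{-2}$ and $\omega(q)\ge1$. Hence $H\in\sH_\omega$ if $c$ is small. This proves Theorem \ref{thm:growth}(b).
\end{proof}

\subsection{Convex Hamiltonians}

\begin{proof}[Proof of Proposition \ref{prop:convexH}]
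We use Bernstein's method with a weight. Replacing $u$ by $-u$ if necessary, we may assume that $H$ is convex. Suppose that $T^*<\infty$. As in Step 1 above, $|u|\le M$ on $[0,T^*)$ for some $M$. Let
\[
\sL=\partial_t-\Delta-\nabla H(\nabla u)\cdot\nabla,\qquad w=\langle\nabla u\rangle .
\]
Since $\sL\partial_iu=\partial_if$ and $\langle\cdot\rangle$ is convex, we have $\sL w\le\|\nabla f\|$. Differentiating the boundary condition tangentially gives $\partial_nw\le Kw$, where $K>0$ bounds the absolute values of the principal curvatures.

Choose $\beta\le1/(4K)$ and $A=4K(2M+1)$. With $p=\nabla u$, the convexity of $H$ gives
\begin{align*}
\sL(u+A\beta)&=f-A\Delta\beta+H(p)+\nabla H(p)\cdot(-A\nabla\beta-p)\\
&\le f-A\Delta\beta+H(-A\nabla\beta)\le C_A
\end{align*}
for some constant $C_A\ge0$. Pick $t_0\in(0,T^*)$ with $(C_A+1)(T^*-t_0)\le A/(4K)$. On $[t_0,T^*)$ set
\[
V=M+1+\frac{A}{4K}-u-A\beta+(C_A+1)(t-t_0).
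\]
Then $1\le V\le3A/(4K)$, $\sL V\ge1$, and $\partial_nV=A>KV$.

Let $N>\max\{\|w(t_0)\|,\|\nabla f\|\}$, so that $w<NV$ at time $t_0$. A first zero of $w-NV$ cannot occur in $\Omega$, because $\sL(w-NV)<0$. It cannot occur on $\partial\Omega$ either, because $\partial_n(w-NV)<K(w-NV)$ there. So $w<NV$ up to time $T^*$. Thus $\nabla u$ is bounded, which contradicts $T^*<\infty$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The ergodic problem in a shell}
Theorem \ref{thm:growth}(a) makes no claim about \eqref{E}. The next result shows that no such claim is possible. Its barriers are of the blow-up type used for state constraints by Lasry and Lions \cite{LL}.

\begin{prop}\label{prop:shell}
Let $\Omega=\{1<|x|<2\}$ and $m>1$, and set
\[
H(p)=\langle p\rangle^{m-1}\big(7\langle p\rangle-10p_1\big).
\]
There are $f\in C^\infty(\bO)$ and a constant $C$ such that every solution of \eqref{P} satisfies
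\[
\osc u(t)\ge2t-\osc u_0-C\qquad\text{for }t<T^*.
\]
For this $f$, problem \eqref{E} has no solution. If $m\le3$, then $T^*=\infty$ for every $u_0$.
\end{prop}

\begin{proof}
Let $h=x_1/|x|$. Then $\partial_nh=0$, $|\nabla h|=\sqrt{1-h^2}/|x|$ and $\partial_1h=(1-h^2)/|x|$. Choose $k>0$ with $m(k+1)>k+2$. Put
\[
\delta_+=h-\tfrac45,\qquad\delta_-=-\tfrac35-h,\qquad w_\pm=\mp\delta_\pm^{-k}\ \text{ on }U_\pm=\bO\cap\{\delta_\pm>0\}.
\]
Then $\partial_nw_\pm=0$ and $\nabla w_\pm=k\delta_\pm^{-k-1}\nabla h$. For $p=\nabla w_\pm$, the ratio $p_1/|p|=\sqrt{1-h^2}$ tends to $\frac35$ as $\delta_+\to0$, and to $\frac45$ as $\delta_-\to0$. Therefore
\[
H(\nabla w_\pm)=(\pm1+o(1))\,|\nabla w_\pm|^m\qquad\text{as }\delta_\pm\to0 .
\]
Since $\Delta w_\pm=O(\delta_\pm^{-k-2})$, the choice of $k$ makes this term dominant. So there is $C_0\ge0$ such that $\pm(\Delta w_\pm+H(\nabla w_\pm))\ge-C_0$ on $U_\pm$. With $f=2(C_0+2)h$ we obtain
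\[
\pm\big(\Delta w_\pm+H(\nabla w_\pm)+f\big)\ge2\quad\text{on }U_\pm .
\]

Fix $T<T^*$ and a small $\eps>0$. The function $t+w_++\eps\beta-u$ attains its maximum over $[0,T]\times U_+$, because $w_+\to-\infty$ as $\delta_+\to0$. Suppose that the maximum is attained at a positive time. It cannot be attained on $\partial\Omega$, where the normal derivative is $-\eps$. At an interior point we would have $\nabla w_+=\nabla u-\eps\nabla\beta$. As $\nabla u$ is bounded on $[0,T]$, this would give $1\ge\partial_tu\ge2-O(\eps)$, which is false. So the maximum is attained at $t=0$. Letting $\eps\to0$ and using $w_+\le0$, we get
\[
u(t,\cdot)\ge t+w_++\min u_0\quad\text{on }U_+ .
\]
In the same way, $u(t,\cdot)\le-t+w_-+\max u_0$ on $U_-$. Evaluating these bounds at one fixed point of each set gives the estimate.

If $(v,\lambda)$ solved \eqref{E}, then $v+\lambda t$ would be a global solution of \eqref{P} with constant oscillation, which is impossible. The last assertion follows from Theorem \ref{thm:growth}(a).
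\end{proof}

\begin{remark}
We do not determine which non-convex domains admit such an example with $m\le3$. In a general non-convex domain, our counterexample to \eqref{E} needs $H$ to violate \eqref{KO}, and its source $f$ is only known to be continuous.
\end{remark}

\subsection{BSDEs driven by reflected Brownian motion}
Let $W$ be a $d$-dimensional Brownian motion. Let $X$ solve
\[
dX_t=\sqrt2\,dW_t-n(X_t)\,dk_t,\qquad X_0=x\in\bO,
\]
where $k$ is the local time of $X$ on $\partial\Omega$. In the filtration of $W$, consider the BSDE
\begin{equation}\label{bsde}
Y_t=u_0(X_T)+\int_t^TH(Z_s)\,ds-\sqrt2\int_t^TZ_s\cdot dW_s .
\end{equation}

\begin{prop}
The following are equivalent: $\Omega$ is convex; for all $H$, $u_0$, $T$ and $x$, equation \eqref{bsde} has a solution with $Z$ bounded. More precisely, let $H$ be as in Theorem \ref{thm:blowup} and let $T>0$. Then there is $u_0$ such that \eqref{bsde} has no solution with $Z$ bounded, for any starting point $x$.
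\end{prop}

\begin{proof}
Let $u$ solve \eqref{P} with $f=0$. By Theorems \ref{thm:blowup} and \ref{thm:convex}, it is enough to show that, for each $x$, a solution with bounded $Z$ exists if and only if $T<T^*$.

If $T<T^*$, It\^o's formula shows that $(Y_t,Z_t)=(u,\nabla u)(T-t,X_t)$ is such a solution. Conversely, suppose that $(Y,Z)$ is a solution with $|Z|\le L$. Let $\tilde H$ be smooth, globally Lipschitz, and equal to $H$ on $\{|p|\le L\}$. By Theorem \ref{thm:growth}(a), problem \eqref{P} with Hamiltonian $\tilde H$ and $f=0$ has a global solution $\tilde u$. Uniqueness for Lipschitz BSDEs \cite{PP} gives $Z_t=\nabla\tilde u(T-t,X_t)$ for almost every $t$, almost surely. The law of $X_t$ has full support in $\bO$ for $t>0$, so $|\nabla\tilde u|\le L$ on $[0,T]\times\bO$. Hence $\tilde u$ solves the original equation on $[0,T]$, and $T<T^*$.
\end{proof}

\appendix
\section{Linear theory and the stationary problems}

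We use the following standard facts, for which we refer to \cite{GT,LSU}.
\begin{enumerate}[(F1)]
\item Problem \eqref{P} has a unique maximal solution $u\in C^{1,2}([0,T^*)\times\bO)$, which is smooth for $t>0$. If $T^*<\infty$, then $\nabla u$ is unbounded on $[0,T^*)\times\bO$. Classical sub- and supersolutions obey the comparison principle.
\item Let $b\in C(\bO;\R^d)$ and $v\in\sX$. If $\rho v-\Delta v-b\cdot\nabla v=g\in C(\bO)$ with $\rho>0$, then $\min g\le\rho v\le\max g$. If $\Delta v+b\cdot\nabla v$ is equal to a constant, then that constant is zero and $v$ is constant.
\item Let $\sX_0$ be the subspace of $\sX$ of functions with zero average. The maps $v\mapsto\rho v-\Delta v$ on $\sX$ and $(v,\mu)\mapsto\mu-\Delta v$ on $\sX_0\times\R$ are isomorphisms onto $L^\ell(\Omega)$. If $f$ is smooth, then solutions of \eqref{D} and \eqref{E} belong to $C^\infty(\bO)$.
\end{enumerate}
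For $u,v\in\sX$ we can write $H(\nabla u)-H(\nabla v)=b\cdot\nabla(u-v)$ with $b$ continuous. So (F2) gives a comparison principle for \eqref{D}. Define
\[
G_\rho(u)=\rho u-\Delta u-H(\nabla u)\ \text{ on }\sX,\qquad
G(u,\lambda)=\lambda-\Delta u-H(\nabla u)\ \text{ on }\sX_0\times\R .
\]

\begin{lem}\label{lem:homeo}
Each of $G_\rho$ and $G$ is a homeomorphism onto an open subset of $L^\ell(\Omega)$.
\end{lem}

\begin{proof}
Both maps are $C^1$, since $\sX\subset C^1(\bO)$, and both are injective by (F2). Their derivatives are compact perturbations of the isomorphisms in (F3), and are injective by (F2). So the derivatives are isomorphisms, and the inverse function theorem applies.
\end{proof}

\begin{lem}\label{lem:transfer}
Suppose that \eqref{E} is solvable for every $f\in C(\bO)$, or that the same is true of \eqref{D} for one discount factor $\rho_0>0$. Then \eqref{D} is solvable for every $\rho>0$ and every $f\in C(\bO)$.
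\end{lem}

\begin{proof}
Fix $\rho$ and $f$. Let $I$ be the set of $\tau\in[0,1]$ such that $\tau f$ lies in the range of $G_\rho$. It contains $0$, because $G_\rho(H(0)/\rho)=0$, and it is relatively open by Lemma \ref{lem:homeo}.

To see that $I$ is closed, let $\tau_j\to\tau$ and $G_\rho(u_j)=\tau_jf$. By (F2) we have $\rho\|u_i-u_j\|\le|\tau_i-\tau_j|\,\|f\|$, so $u_j$ converges uniformly to some $u\in C(\bO)$. If $\bar u_j$ denotes the average of $u_j$, then
\[
G(u_j-\bar u_j,0)=\tau_jf-\rho u_j,\qquad G_{\rho_0}(u_j)=\tau_jf+(\rho_0-\rho)u_j .
\]
Both right sides converge uniformly to continuous functions. By hypothesis, one of the two limits lies in the range of the corresponding map. Lemma \ref{lem:homeo} then shows that $u_j\to u$ in $\sX$. Hence $G_\rho(u)=\tau f$, and so $I=[0,1]$.
\end{proof}

\end{document}
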